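\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[unicode]{hyperref}
\def\N{\mathbb N}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\G{\mathcal G}
\def\B{\mathcal B}
\def\R{\mathcal R}
\def\Sk{\mathcal S}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\tp}{tp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Universal graphs with forbidden rayless minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graphs; universal graphs; forbidden minor; rayless graph; continuum hypothesis}

\begin{document}

\begin{abstract}
Let $X$ be a countable connected graph and $\kappa\geq 2^{\aleph_0}$ a cardinal. We prove that there is a universal graph among the $X$-minor-free graphs on at most $\kappa$ vertices if and only if $X$ is rayless. For finite $X$, every infinite cardinal below the continuum behaves like $\aleph_0$. In particular, a universal planar graph on $\aleph_1$ vertices exists if and only if the continuum hypothesis holds.
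\end{abstract}

\maketitle

\section{Introduction}

For a graph $X$ and an infinite cardinal $\kappa$, let $\Forb_\kappa(X)$ be the class of $X$-minor-free graphs on at most $\kappa$ vertices. A member of a class is \emph{weakly universal} if it contains a copy of every member as a subgraph, and \emph{strongly universal} if these copies can be chosen induced.

From the continuum upwards, we determine completely when $\Forb_\kappa(X)$ has a universal graph:

\begin{theorem}\label{main}
The following are equivalent for every countable connected graph $X$ and every cardinal $\kappa\geq 2^{\aleph_0}$:
\begin{itemize}
\item $\Forb_\kappa(X)$ has a strongly universal graph,
\item $\Forb_\kappa(X)$ has a weakly universal graph,
\item $X$ is rayless.
\end{itemize}
\end{theorem}

If one graph does not suffice, one may ask, following Komj\'ath and Pach \cite{komjathpach}, how many are needed. The \emph{weak (strong) complexity} of a class is the least size of a set of members such that every member is isomorphic to a subgraph (an induced subgraph) of one of them. The next result holds however large $2^\kappa$ is.

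\begin{theorem}\label{complexity}
Let $X$ be a countable connected graph containing a ray, and let $\kappa=\kappa^{\aleph_0}$ be infinite. Then the weak and the strong complexity of $\Forb_\kappa(X)$ are both $\kappa^+$.
\end{theorem}

For finite $X$, we also show that the continuum is the only cardinal at which the answer can change:

\begin{theorem}\label{transfer}
Let $X$ be a finite connected graph and $\aleph_0\leq\kappa<2^{\aleph_0}$. Then $\Forb_\kappa(X)$ has a weakly (strongly) universal graph if and only if $\Forb_{\aleph_0}(X)$ has one.
\end{theorem}

Ulam asked whether there is a universal countable planar graph, and Pach \cite{pach} showed that there is none. Call a graph of any cardinality \emph{planar} if it has no $K_5$ or $K_{3,3}$ minor. Our proofs allow several forbidden minors, and they settle Ulam's question in every cardinality.

\begin{corollary}\label{ulam}
The planar graphs on at most $\kappa$ vertices have a weakly or strongly universal graph if and only if $\kappa\geq 2^{\aleph_0}$. The same holds for $\Forb_\kappa(X)$ whenever $X$ is finite, connected and non-planar. For $\kappa=\aleph_1$, the existence of each of these universal graphs is equivalent to the continuum hypothesis.
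\end{corollary}

The class of all graphs behaves differently. There, a strongly universal graph on $\aleph_1$ vertices can exist when the continuum hypothesis fails \cite{shelah}, while at larger successor cardinals it can consistently fail to exist \cite{friedmanthompson}.

Earlier work on forbidden minors mostly concerns $\kappa=\aleph_0$. Diestel, Halin, and Vogler \cite{dhv} proved that $\Forb_{\aleph_0}(X)$ has no weakly universal graph if $X$ contains a ray or is a complete graph on at least five vertices. By a theorem of Huynh, Mohar, \v{S}\'amal, Thomassen, and Wood \cite{huynh}, the same is true for all non-planar $X$. Strongly universal graphs exist when $X$ is a cycle \cite{kmp}, a wheel, or a cycle with one chord \cite{krill}. Krill \cite{krill} notes that these three results hold for all infinite $\kappa$. He conjectures that for finite connected $X$ and $\kappa=\aleph_0$, weak and strong universality are both equivalent to planarity of $X$. Theorem \ref{main} is the corresponding equivalence for $\kappa\geq2^{\aleph_0}$, where non-planarity is no longer an obstruction.

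We do not determine which finite planar graphs $X$ admit a countable universal graph. By Theorems \ref{main} and \ref{transfer}, this is the only question left for finite connected $X$. We do show that the threshold $2^{\aleph_0}$ occurs for a planar graph, so Krill's conjecture cannot hold as stated (Proposition \ref{k23}).

Two earlier results are close to special cases of ours. Herre, Mekler, and Smith \cite{hms} showed that graphs with no subdivision of some finite clique are superstable. For finite $X$, the existence statement in Theorem \ref{main} can also be deduced from this by taking saturated models. That argument does not apply to infinite $X$, since all finite graphs are then $X$-minor-free and the class is not first-order axiomatisable. Aurichi and Pinto \cite{aurichipinto} showed that the rayless graphs on at most $\kappa$ vertices have complexity $\kappa^+$, which covers the case of Theorem \ref{complexity} where $X$ is a ray.

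Let us outline the proofs. As in \cite{krill}, we decompose graphs along a tree and then glue all admissible parts together freely. Our parts are countable and our adhesion sets are finite. The difficulty is that a model of $X$ may run along an infinite branch of the tree, so that it appears in the final graph but at no finite stage of the gluing. To prevent this, we attach ordinals to each part which measure how long an attempt to build a given piece of $X$ can be continued. A single condition on each labelled part then certifies that the whole graph is $X$-minor-free. Ordinals below $\kappa^+$ always suffice, and ordinals up to $\omega_1$ suffice if $X$ is rayless. This gives Theorems \ref{main} and \ref{complexity}. For Theorem \ref{transfer} we combine the same decomposition with a count of types, in the manner of Cherlin, Shelah, and Shi \cite{css}.

\section{Preliminaries}

We follow the notation of \cite{diestelbook}. Throughout, $\kappa$ is an infinite cardinal and $\X$ is a non-empty countable set of pairwise disjoint countable connected graphs. The symbol $\infty$ is greater than every ordinal.

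\subsection{Minors}

A graph $X$ is a \emph{minor} of $G$ if there are disjoint non-empty connected \emph{branch sets} $B_x\subseteq V(G)$ for $x\in V(X)$ such that $G$ has a $B_x$--$B_y$ edge for every $xy\in E(X)$. If $X$ is countable, the branch sets can be chosen countable. We write $\Forb_\kappa(\X)$ for the class of graphs on at most $\kappa$ vertices with no minor in $\X$. It is closed under disjoint unions of at most $\kappa$ graphs, and none of its members contains a subdivision of $K_{\aleph_0}$.

\subsection{Regions}

A \emph{region} of a graph $G$ is a non-empty connected set $D\subseteq V(G)$ whose neighbourhood $N(D)$ is finite. Put $\overline D:=D\cup N(D)$. For a region $D$ and a finite set $S$, let $\R(D,S)$ be the set of regions $D'\subseteq D$ with $N(D')=S$. These are vertex sets of components of $G-S$, so they are pairwise disjoint. A graph on at most $\kappa$ vertices has at most $\kappa$ regions.

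\subsection{Normal spanning trees}

A rooted spanning tree of $G$ is \emph{normal} if the ends of every edge of $G$ are comparable in the tree order. The set $\lfloor v\rfloor$ of all vertices $w\geq v$ is then a region whose neighbours lie below $v$. Halin \cite{halin} proved that every connected graph with no subdivision of $K_{\aleph_0}$ has a normal spanning tree.

\subsection{Tree-decompositions}

Let $T$ be a forest with a root in each component. A \emph{rooted tree-decomposition} of $G$ is a family $(H_t,S_t)_{t\in T}$ of graphs $H_t$, its \emph{parts}, and finite sets $S_t\subseteq V(H_t)$, such that $G=\bigcup_tH_t$ and
\begin{itemize}
\item $S_t=\emptyset$ for every root $t$,
\item $H_u[S_u]$ is an induced subgraph of $H_t$ whenever $u$ is a child of $t$, and
\item the sets $V(H_t)\setminus S_t$ are pairwise disjoint.
\end{itemize}
The vertices in $V(H_t)\setminus S_t$ are \emph{new at $t$}. We write $G_t:=\bigcup_{u\geq t}H_u$ and $D_t:=V(G_t)\setminus S_t$. Both $H_t$ and $G_t$ are induced subgraphs of $G$. The set $V(G_t)\setminus V(H_t)$ is the disjoint union of the sets $D_u$ over the children $u$ of $t$, and $N(D_u)\subseteq S_u$.

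\section{Lemmas on tree-decompositions}

The first lemma provides decompositions whose parts are closed under a given choice of witnesses.

\begin{lemma}\label{decomposition}
Let $G$ be a graph with no subdivision of $K_{\aleph_0}$. Suppose that a countable set $W(D,S)\subseteq D$ is given for every region $D$ and every finite $S\subseteq V(G)$. Then $G$ has a rooted tree-decomposition with at most $|G|$ nodes such that for every node $t$,
\begin{enumerate}
\item $D_t$ is a region with $N(D_t)=S_t$,
\item $H_t-S_t$ is countable, non-empty and connected, and
\item every child $u$ of $t$ satisfies $D_u\cap W(D_t,S_u)=\emptyset$ and $S_u\cap D_t\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a normal spanning tree in each component of $G$. For each component, create a root $t$ and let $D_t$ be its vertex set. Suppose that $D_t=\lfloor v\rfloor$ has been defined, and put $S_t:=N(D_t)$. By closing off in $\omega$ steps, we find a countable set $A\subseteq D_t$ which contains $v$, is down-closed in $\lfloor v\rfloor$, and includes $W(D_t,S)$ for every finite $S\subseteq A\cup S_t$. Let $H_t:=G[A\cup S_t]$. For every minimal vertex $w$ of $D_t\setminus A$, give $t$ a child $u$ with $D_u:=\lfloor w\rfloor$. Then $N(D_u)\subseteq A\cup S_t$.

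A vertex of height $n$ in its spanning tree is new at a node of depth at most $n$. If $xy$ is an edge with $x<y$ and $y$ is new at $t$, then $x\in V(H_t)$. Hence we obtain a rooted tree-decomposition of $G$ satisfying (1) and (2). The first part of (3) holds because $W(D_t,S_u)\subseteq A$. The second holds because $D_u$ is a proper subset of the connected set $D_t$.
\end{proof}

\begin{lemma}\label{embedding}
Let $(H_t,S_t)_{t\in T}$ and $(H'_t,S'_t)_{t\in T'}$ be rooted tree-decompositions of $G$ and $G'$. Let $\sigma:T\to T'$ be an injection mapping roots to roots and the children of each $t$ to children of $\sigma(t)$. Let $g_t$ embed $H_t$ as an induced subgraph of $H'_{\sigma(t)}$ with $g_t(S_t)=S'_{\sigma(t)}$. If $g_u$ and $g_t$ agree on $S_u$ whenever $u$ is a child of $t$, then $g:=\bigcup_tg_t$ embeds $G$ as an induced subgraph of $G'$.
\end{lemma}

\begin{proof}
The map $g$ is well defined and preserves edges. It maps vertices new at $t$ to vertices new at $\sigma(t)$, so it is injective. An edge $g(x)g(y)$ of $G'$ lies in a part at which one of its ends is new, say in $H'_{\sigma(t)}$ with $y$ new at $t$. Either $g(x)$ is new at $\sigma(t)$ or $g(x)\in S'_{\sigma(t)}=g(S_t)$. In both cases $x\in V(H_t)$, and hence $xy\in E(G)$.
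\end{proof}

\section{Lemmas on partial models}

In this section we describe how a model of a graph in $\X$ can be cut into pieces and put together again.

Enumerate the vertices of each $X\in\X$ in order type at most $\omega$, so that every non-empty set of them has a \emph{first vertex}. Let $\Y$ be the countable set of all regions of graphs in $\X$. A \emph{fragment over} a finite set $S$ is a pair $f=(Y,\varphi)$, where $Y\in\Y$ and $\varphi$ assigns pairwise disjoint non-empty subsets of $S$ to the vertices in $N(Y)$. There are only countably many fragments over $S$.

Let $f=(Y,\varphi)$ be a fragment over $S$, where $Y$ is a region of $X\in\X$, and let $H$ be a graph with $S\subseteq V(H)$. A \emph{partial model} of $f$ in $H$ consists of
\begin{itemize}
\item a set $Z$ with $N(Y)\subseteq Z\subseteq\overline Y$,
\item disjoint non-empty countable \emph{branch sets} $B_x\subseteq V(H)$ for $x\in Z$, and
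\item for the vertex set $Y'$ of each component of $X[Y\setminus Z]$, a \emph{request} $(S',f')$, where $S'\subseteq V(H)$ is finite and $f'=(Y',\varphi')$ is a fragment over $S'$,
\end{itemize}
subject to the following conditions:
\begin{itemize}
\item[(M1)] If $x\in Z\cap Y$, then $B_x$ is connected and avoids $S$. If $x\in N(Y)$, then $B_x\cap S=\varphi(x)$ and every component of $H[B_x]$ meets $S$.
\item[(M2)] There is a $B_x$--$B_y$ edge for every $xy\in E(X)$ with $x\in Z$ and $y\in Z\cap Y$.
\item[(M3)] Every request satisfies $\varphi'(x)\subseteq B_x$ for all $x\in N(Y')$.
\end{itemize}
A request is \emph{leading} if $Y'$ contains the first vertex of $Y$. A partial model is \emph{proper} if it has no leading request, and it is a \emph{model} if it has no request at all. Thus $H$ has a minor in $\X$ if and only if some fragment over $\emptyset$ has a model in $H$.

\begin{lemma}\label{substitution}
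Let $D$ be a region of $G$ and let $\B$ be a partial model in $G[\overline D]$ of a fragment $f$ over $N(D)$. Let $(S',f')$ be a request of $\B$, let $D'\in\R(D,S')$ avoid all branch sets of $\B$, and let $\B'$ be a partial model of $f'$ in $G[\overline{D'}]$. Unite the corresponding branch sets of $\B$ and $\B'$, and replace $(S',f')$ by the requests of $\B'$. The result is a partial model of $f$ in $G[\overline D]$.
\end{lemma}

\begin{proof}
Write $f'=(Y',\varphi')$. The branch sets $B'_y$ with $y\in Y'$ lie in $D'$. For $x\in N(Y')$ we have $B'_x\subseteq D'\cup\varphi'(x)$, and every component of $G[B'_x]$ meets $\varphi'(x)\subseteq B_x$. Since $D'$ avoids $N(D)$ and the old branch sets, the united sets are disjoint and satisfy (M1). Conditions (M2) and (M3) are inherited from $\B$ and $\B'$.
\end{proof}

We say that $\B'$ has been \emph{substituted} for the request. The branch sets of $\B$ have a countable union, so all but countably many members of $\R(D,S')$ avoid them.

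\begin{lemma}\label{cutting}
Let $t$ be a node of a rooted tree-decomposition. Let $H^+$ be a supergraph of $H_t$ on the same vertex set in which $S_u$ is complete for every child $u$ of $t$. Suppose that a fragment $f$ over $S_t$ has a model $(B_x)$ in $G_t$. Then $f$ has a partial model in $H^+$ in which every request has the form $(S_u,(Y',\varphi'))$ for a child $u$ of $t$, where $(Y',\varphi')$ has a model in $G_u$ that uses the branch sets $B_y$ for $y\in Y'$.
\end{lemma}

\begin{proof}
Write $f=(Y,\varphi)$. Let $Z$ be the set of all $x\in\overline Y$ such that $B_x$ meets $H_t$, and use the branch sets $B_x\cap V(H_t)$ for $x\in Z$. For $x\in Z$, every component of $G_t[B_x]$ meets $H_t$. Therefore:
\begin{itemize}
\item[$(*)$] For every $x\in Z$ and every child $u$ of $t$, each component of $G_u[B_x\cap V(G_u)]$ meets $S_u$.
\end{itemize}

A path in $B_x$ between two vertices of $H_t$ can be shortened to a path in $H^+$ by replacing each excursion into a set $D_u$ with an edge in $S_u$. This gives (M1). For $x,y\in Z$, a $B_x$--$B_y$ edge either lies in $H_t$ or has an end in some $D_u$. In the latter case both sets meet $S_u$ by $(*)$. This gives (M2).

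Now let $Y'$ be the vertex set of a component of $X[Y\setminus Z]$. The union of the sets $B_y$ with $y\in Y'$ is connected and avoids $H_t$, so it lies in $D_u$ for some child $u$. Every $x\in N(Y')$ belongs to $Z$, and $B_x$ meets $G_u$. By $(*)$, the set $\varphi'(x):=B_x\cap S_u$ is non-empty. In particular $N(Y')$ is finite, and $(Y',\varphi')$ is a fragment over $S_u$ satisfying (M3). Again by $(*)$, the sets $B_y$ for $y\in Y'$ and $B_x\cap V(G_u)$ for $x\in N(Y')$ form a model of it in $G_u$.
\end{proof}

\section{Certifying the absence of a countable minor}

Let $\alpha$ be an ordinal. An \emph{$\alpha$-brick} consists of
\begin{itemize}
\item a countable graph $H$ and a finite set $S\subseteq V(H)$,
\item a set $\Sk$ of finite subsets of $V(H)$, called \emph{sockets},
\item a value $r(f)$ for every fragment $f$ over $S$, and
\item a value $a(S',f')$ for every socket $S'$ and every fragment $f'$ over $S'$,
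\end{itemize}
where each value is $\infty$ or an ordinal at most $\alpha$. The \emph{torso} of the brick arises from $H$ by making every socket complete. We require the following for every ordinal $\beta$ and every fragment $f$ over $S$:
\begin{itemize}
\item[(B)] Suppose that $f$ has a partial model in the torso in which every request $(S',f')$ satisfies $S'\in\Sk$ and $a(S',f')\geq\beta$, and the leading request, if there is one, satisfies $a(S',f')>\beta$. Then $r(f)>\beta$.
\end{itemize}

An \emph{$\alpha$-decomposition} is a rooted tree-decomposition in which every $(H_t,S_t)$ is extended to an $\alpha$-brick $(H_t,S_t,\Sk_t,r_t,a_t)$ so that the following hold:
\begin{itemize}
\item[(D1)] If $t$ is a root, then $r_t(f)<\infty$ for every fragment $f$ over $\emptyset$.
\item[(D2)] If $u$ is a child of $t$, then $S_u\in\Sk_t$ and $r_u(f')\leq a_t(S_u,f')$ for every fragment $f'$ over $S_u$.
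\end{itemize}
The next two lemmas show that these local conditions characterise the $\X$-minor-free graphs.

\begin{lemma}\label{sound}
A graph with an $\alpha$-decomposition has no minor in $\X$.
\end{lemma}

\begin{proof}
We prove the following by induction on the ordinal $\beta$:
\begin{itemize}
\item[$(\dagger)$] For every node $t$, if a fragment $f$ over $S_t$ has a model in $G_t$, then $r_t(f)>\beta$.
\end{itemize}
Let $y$ be the first vertex of the region of $f$. The \emph{depth} of the model is the least distance from $t$ to a node $u\geq t$ such that $H_u$ meets $B_y$. For fixed $\beta$ we use a second induction, on the depth.

Apply Lemma \ref{cutting} to the torso of the brick at $t$, and let $(S_u,f')$ be a request of the resulting partial model. As $f'$ has a model in $G_u$, the first induction gives $r_u(f')>\gamma$ for all $\gamma<\beta$. Thus $r_u(f')\geq\beta$. If the request is leading, then $y$ is also the first vertex of the region of $f'$, and its branch set is still $B_y\subseteq D_u$. The model of $f'$ then has smaller depth, so $r_u(f')>\beta$. By (D2), the same bounds hold for $a_t(S_u,f')$. Now (B) yields $r_t(f)>\beta$, which proves $(\dagger)$.

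Since the graphs in $\X$ are connected, a minor in $\X$ would give a root $t$ and a fragment $f$ over $\emptyset$ with a model in $G_t$. Then $r_t(f)=\infty$ by $(\dagger)$, contrary to (D1).
\end{proof}

\begin{lemma}\label{complete}
Every $G\in\Forb_\kappa(\X)$ has an $\alpha$-decomposition with at most $\kappa$ nodes for some $\alpha<\kappa^+$. If all graphs in $\X$ are rayless, then $G$ has an $\omega_1$-decomposition with at most $\kappa$ nodes.
\end{lemma}

\begin{proof}
Let $R_0$ be the set of all pairs $(D,f)$, where $D$ is a region of $G$ and $f$ is a fragment over $N(D)$. For $R\subseteq R_0$, call a pair $(S',f')$ \emph{$R$-frequent in $D$} if $(D',f')\in R$ for uncountably many $D'\in\R(D,S')$. It is then also $R$-frequent in every region including $D$.

Let $R_{\beta+1}$ consist of all $(D,f)\in R_\beta$ such that $f$ has a proper partial model in $G[\overline D]$ whose requests are all $R_\beta$-frequent in $D$. At limits, take intersections. Let $\alpha$ be least with $R_\alpha=R_{\alpha+1}$. The sequence is constant from $\alpha$ on, and $\alpha<\kappa^+$ since $|R_0|\leq\kappa$.

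First we show that $\alpha\leq\omega_1$ if all graphs in $\X$ are rayless. For $Y,Y'\in\Y$, write $Y'\prec Y$ if $Y'\subseteq Y$ and $Y'$ does not contain the first vertex of $Y$. An infinite sequence $Y_0\succ Y_1\succ\dots$ would have empty intersection. Joining the first vertices of $Y_n$ and $Y_{n+1}$ by a path in $Y_n$ for every $n$ would then give an infinite, connected, locally finite graph, and hence a ray. So $\prec$ is well-founded, and its rank function $o$ takes countable values since $\Y$ is countable.

We claim that a pair $(D,(Y,\varphi))\in R_{o(Y)+1}$ lies in every $R_\beta$. The partial model witnessing its membership is proper, so the regions $Y'$ of its requests satisfy $o(Y')+1\leq o(Y)$. By induction on $o(Y)$, these requests are $R_\beta$-frequent in $D$ for every $\beta$. Hence the same partial model is a witness at every stage. This proves the claim, and so $R_{\omega_1}=R_{\omega_1+1}$.

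An $\alpha$-brick is also an $\alpha'$-brick for all $\alpha'\geq\alpha$. It therefore suffices to find an $\alpha$-decomposition of $G$ with at most $\kappa$ nodes. We need the following:
\begin{itemize}
\item[$(**)$] If $(D,f)\in R_\alpha$, then $f$ has a model in $G[\overline D]$.
\end{itemize}
Write $f=(Y,\varphi)$. As $R_\alpha=R_{\alpha+1}$, there is a partial model of $f$ whose requests are $R_\alpha$-frequent in $D$. While requests remain, take the request $(S',f')$ whose region contains the first vertex of $Y$ that has no branch set yet. Choose $D'\in\R(D,S')$ avoiding all branch sets such that $(D',f')\in R_\alpha$. By Lemma \ref{substitution}, we can substitute a proper partial model of $f'$ whose requests are $R_\alpha$-frequent in $D'$. This gives the chosen vertex a branch set. After at most $\omega$ steps, the unions of the increasing branch sets form a model of $f$. This proves $(**)$.

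Now define
\begin{align*}
r(D,f)&:=\min\{\beta:(D,f)\notin R_\beta\},\\
a(D,S',f')&:=\min\{\beta:(S',f')\text{ is not $R_\beta$-frequent in }D\},
\end{align*}
where $\min\emptyset=\infty$. All values other than $\infty$ are at most $\alpha$. We choose countable sets $W(D,S')\subseteq D$ as follows. If $\R(D,S')$ is countable, take one vertex from each of its members. In addition, for every fragment $f'$ over $S'$ with $\beta:=a(D,S',f')<\infty$, take one vertex from each of the countably many $D'\in\R(D,S')$ with $(D',f')\in R_\beta$.

Apply Lemma \ref{decomposition}. Let $\Sk_t$ consist of all finite $S'\subseteq V(H_t)$ such that $\R(D_t,S')$ is uncountable, and put $r_t(f):=r(D_t,f)$ and $a_t(S',f'):=a(D_t,S',f')$. Condition (D1) follows from $(**)$, as $G$ has no minor in $\X$. If $u$ is a child of $t$, then $D_u$ is a member of $\R(D_t,S_u)$ avoiding $W(D_t,S_u)$. Hence $S_u\in\Sk_t$, and $(D_u,f')\notin R_\beta$ whenever $\beta=a_t(S_u,f')<\infty$. This is (D2).

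It remains to verify (B) at a node $t$. Consider $\beta$, $f$ and a partial model as in (B). Go through the countably many edges $ss'$ of the torso which are not in $G$ and have both ends in branch sets. Such an edge lies in a socket $S'$. Choose a member of $\R(D_t,S')$ which avoids $H_t$ and all paths chosen before, take an $s$--$s'$ path through it, and add its inner vertices to the branch set containing $s$. This gives a partial model of $f$ in $G[\overline{D_t}]$ with the same requests.

Let $\gamma<\beta$. All these requests are $R_\gamma$-frequent in $D_t$. If there is a leading request, then it is $R_\beta$-frequent and hence $R_{\gamma+1}$-frequent, so we can substitute for it a proper partial model with $R_\gamma$-frequent requests. In either case $f$ has a proper partial model in $G[\overline{D_t}]$ whose requests are $R_\gamma$-frequent in $D_t$. As this holds for all $\gamma<\beta$, we get $(D_t,f)\in R_\beta$, that is, $r_t(f)>\beta$.
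\end{proof}

\section{Universal graphs with forbidden rayless minors}

\begin{lemma}\label{gluing}
Let $\alpha$ be an ordinal with $(|\alpha|+2)^{\aleph_0}\leq\kappa$. There is a graph $\Gamma_\alpha\in\Forb_\kappa(\X)$ which contains an induced copy of every graph that has an $\alpha$-decomposition with at most $\kappa$ nodes.
\end{lemma}

\begin{proof}
Isomorphisms of bricks are understood to preserve the sockets and all values. For a given finite set $S$, there are at most $(|\alpha|+2)^{\aleph_0}\leq\kappa$ many $\alpha$-bricks with distinguished set $S$, up to isomorphisms fixing $S$ pointwise.

We construct an $\alpha$-decomposition level by level. At the roots we place $\kappa$ disjoint copies of every $\alpha$-brick with $S=\emptyset$ that satisfies (D1). Suppose that the brick at $t$ has been placed. For every socket $S'\in\Sk_t$, consider all $\alpha$-bricks $(H,S',\Sk,r,a)$ with $H[S']=H_t[S']$ and $r(f')\leq a_t(S',f')$ for every fragment $f'$ over $S'$. For each of their isomorphism types, give $t$ a set of $\kappa$ children carrying copies of this brick, with fresh vertices outside $S'$. The union $\Gamma_\alpha$ of all parts has at most $\kappa$ vertices, and it has no minor in $\X$ by Lemma \ref{sound}.

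Now let $G$ have an $\alpha$-decomposition with at most $\kappa$ nodes. By (D1), we can map its roots injectively to roots of our decomposition carrying isomorphic bricks. Suppose that $t$ has been mapped to $\sigma(t)$ together with an isomorphism $g_t$ of bricks. By (D2), for every child $u$ of $t$ there are $\kappa$ children of $\sigma(t)$ whose brick is isomorphic to that of $u$ by a map agreeing with $g_t$ on $S_u$. Hence we can extend $\sigma$ injectively to the children of $t$. Lemma \ref{embedding} completes the proof.
\end{proof}

\begin{theorem}\label{rayless}
If all graphs in $\X$ are rayless and $\kappa\geq2^{\aleph_0}$, then $\Forb_\kappa(\X)$ has a strongly universal graph.
\end{theorem}

\begin{proof}
Since $\aleph_1^{\aleph_0}=2^{\aleph_0}\leq\kappa$, Lemma \ref{gluing} provides the graph $\Gamma_{\omega_1}$. It is strongly universal by Lemma \ref{complete}.
\end{proof}

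For the converse we use a classical diagonal argument, which goes back to Kurepa's work on trees. The countable case of the resulting obstruction is in \cite{dhv}.

\begin{lemma}\label{diagonal}
If $U$ has at most $\kappa$ vertices and no infinite complete subgraph, then some rayless graph on at most $\kappa$ vertices is not isomorphic to a subgraph of $U$.
\end{lemma}

\begin{proof}
Let the vertices of $G$ be the finite sequences of distinct, pairwise adjacent vertices of $U$, including the empty sequence. Join two sequences if one properly extends the other. By assumption, no infinite sequence has all its finite initial segments in $V(G)$.

Suppose that $G$ contains a ray. If some tail of it consists of extensions of $s$, then a later tail consists of proper extensions of $s$. Consecutive vertices of this tail are comparable, so they all extend the same one-term extension of $s$. Starting with the empty sequence and iterating, we obtain an infinite sequence of the excluded kind. Hence $G$ is rayless.

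Suppose that $g$ embeds $G$ in $U$. Let $s_0$ be empty and obtain $s_{n+1}$ by appending $g(s_n)$ to $s_n$. Since $s_0,\dots,s_n$ are pairwise adjacent in $G$, we have $s_{n+1}\in V(G)$. This gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is rayless, apply Theorem \ref{rayless}. Suppose that $X$ contains a ray. A graph with a ray as a minor contains a ray, so all rayless graphs are $X$-minor-free. No member of $\Forb_\kappa(X)$ has an infinite complete subgraph. By Lemma \ref{diagonal}, no member is weakly universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}]
As $\kappa^{\aleph_0}=\kappa$, Lemma \ref{gluing} applies to every $\alpha<\kappa^+$. By Lemma \ref{complete}, every member of $\Forb_\kappa(X)$ has an induced copy in one of the graphs $\Gamma_\alpha$. So the strong complexity is at most $\kappa^+$. If the weak complexity were at most $\kappa$, a disjoint union would give a weakly universal graph, contrary to Theorem \ref{main}.
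\end{proof}

\section{Universal graphs with forbidden finite minors}

In this section all graphs in $\X$ are finite, and $\G$ is the class of all graphs with no minor in $\X$. A graph lies in $\G$ if and only if all its finite subgraphs do, so the compactness theorem applies to $\G$. We treat both kinds of universality at once: either \emph{embedding} means embedding as a subgraph and \emph{universal} means weakly universal throughout, or they mean embedding as an induced subgraph and strongly universal throughout. The first three lemmas adapt standard arguments on existentially complete graphs; compare \cite{css}.

An \emph{$n$-pattern} is a finite graph in $\G$ with a distinguished $n$-tuple of distinct vertices, taken up to isomorphism. We order the $n$-patterns by embeddings respecting the tuples. The \emph{type} $\tp_G(\bar v)$ of an $n$-tuple $\bar v$ of distinct vertices of $G\in\G$ is the set of $n$-patterns which embed in $(G,\bar v)$. It determines the types of all subtuples of $\bar v$.

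A set of $n$-patterns is a type if and only if it is non-empty, down-closed and directed. Indeed, the direct limit of a cofinal chain in such a set is a countable graph realising it. By Zorn's lemma, every type is therefore contained in a \emph{maximal} type. A tuple of maximal type keeps its type under all embeddings into members of $\G$. We call $G\in\G$ \emph{full} if all its tuples have maximal types.

\begin{lemma}\label{full}
Let $G,G'\in\G$.
\begin{enumerate}
\item If $\tp_G(\bar v)\subseteq\tp_{G'}(\bar w)$, then $G$ and $G'$ embed in a member of $\G$ on at most $|G|+|G'|$ vertices so that $\bar v$ and $\bar w$ have the same image.
\item $G$ embeds in a full graph on at most $|G|+\aleph_0$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every finite induced subgraph of $G$ containing $\bar v$ embeds in $G'$ with $\bar v\mapsto\bar w$. By compactness, $G$ embeds in this way in an elementary extension of $G'$, which lies in $\G$. Take the subgraph induced by the two images.

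(2) By (1), we can embed $G$ in a member of $\G$ in which any one given tuple has maximal type, adding only countably many vertices. Do this for all tuples of $G$ in turn, taking direct limits at limit steps, and repeat the whole process $\omega$ times.
\end{proof}

\begin{lemma}\label{counting}
If some $U\in\G$ with fewer than $2^{\aleph_0}$ vertices admits embeddings of all countable members of $\G$, then there are only countably many maximal types.
\end{lemma}

\begin{proof}
Every maximal type is realised in a countable graph and hence in $U$. So there are fewer than $2^{\aleph_0}$ of them.

By compactness, a type $p$ is maximal if and only if for every pattern $F\notin p$ there is an $F'\in p$ such that $F$ and $F'$ have no common upper bound. This condition and the conditions for being a type are $G_\delta$ conditions in the Cantor space of all sets of $n$-patterns. An uncountable $G_\delta$ set has cardinality $2^{\aleph_0}$, so there are only countably many maximal types for each $n$.
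\end{proof}

An injective map from a set of vertices of $G$ to $\Gamma$ is \emph{type-preserving} if every tuple in its domain has the same type in $G$ as its image has in $\Gamma$. Such a map preserves adjacency and non-adjacency. The empty map between full graphs is type-preserving: as $\G$ is closed under disjoint unions, the empty tuple has only one maximal type.

\begin{lemma}\label{saturated}
If there are only countably many maximal types, then there is a countable full graph $\Gamma$ with the following property. If $G$ is full, $A\subseteq V(G)$ is countable and $S\subseteq A$ is finite, then every type-preserving map $S\to V(\Gamma)$ extends to a type-preserving map $A\to V(\Gamma)$.
\end{lemma}

\begin{proof}
Call a maximal type $q$ an \emph{extension} of a maximal type $p$ if deleting the last entry of a tuple of type $q$ leaves a tuple of type $p$. By Lemma \ref{full}, there is a chain of embeddings $\Gamma^0\to\Gamma^1\to\dots$ of countable full graphs such that for every tuple $\bar w$ in $\Gamma^n$ and every extension $q$ of its type, $\Gamma^{n+1}$ has a vertex $w$ for which $\bar ww$ has type $q$. The direct limit $\Gamma$ is full, and we can extend type-preserving maps into $\Gamma$ one vertex at a time.
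\end{proof}

We now pass from this countable graph to graphs of any size.

\begin{theorem}\label{upwards}
If there are only countably many maximal types, then $\Forb_\kappa(\X)$ has a universal graph for every infinite $\kappa$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be as in Lemma \ref{saturated}. Call a region $C$ of $\Gamma$ \emph{repeatable} if for every finite $F\subseteq C$ and every $n\in\N$ there are $n$ injective homomorphisms from $\Gamma[F\cup N(C)]$ to $\Gamma$ which fix $N(C)$ pointwise and map $F$ to pairwise disjoint sets.

We construct a graph $U$ with a rooted tree-decomposition $(H'_t,S'_t)$. Every node $t$ comes with a region $C_t$ of $\Gamma$. The part $H'_t$ is a copy of $\Gamma[\overline{C_t}]$, in which $S'_t$ corresponds to $N(C_t)$. We take $\kappa$ roots for every component of $\Gamma$. For every node $t$ and every repeatable region $C$ with
\[
N(C)\subseteq\overline{C_t}\qquad\text{and}\qquad N(C)\cap C_t\neq\emptyset,
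\]
we give $t$ a set of $\kappa$ children $u$ with $C_u=C$, whose parts are glued to $H'_t$ along the copy of $N(C)$. Then $|U|\leq\kappa$.

To see that $U\in\G$, we show that every finite connected subgraph $J$ of $U$ is isomorphic to a subgraph of $\Gamma$. It lies in the union of the parts of a finite subtree containing a root, and we use induction on the size of this subtree. If it has a single node, we are done. Otherwise let $u$ be a leaf of it with parent $t$. Choose a finite connected set $F\subseteq C_u$ which contains the vertices corresponding to $V(J)\cap V(H'_u)\setminus S'_u$ and a neighbour of every vertex in $N(C_u)$. As $C_u$ is repeatable, we can map $\Gamma[F\cup N(C_u)]$ into $\Gamma$, fixing $N(C_u)$, so that the image of $F$ avoids $N(C_t)$ and the vertices corresponding to $V(J)\cap V(H'_t)$. This image is connected and has a neighbour in $C_t$, so it lies in $C_t$. Moving the vertices of $J$ that are new at $u$ to their images in $H'_t$ gives a copy of $J$ which uses a smaller subtree.

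By Lemma \ref{full}, it remains to embed every full $G\in\Forb_\kappa(\X)$ in $U$. For a region $D$ of $G$ and a finite set $S$, define $W(D,S)$ as follows. For every finite graph $J$ with $S\subseteq V(J)$, taken up to isomorphisms fixing $S$ pointwise, consider those $D'\in\R(D,S)$ for which $G[\overline{D'}]$ contains an induced copy of $J$ with $S$ fixed pointwise. If there are only countably many, put one vertex of each into $W(D,S)$. Let $(H_t,S_t)$ be the decomposition of $G$ from Lemma \ref{decomposition}.

We recursively choose nodes $\sigma(t)$ of the decomposition of $U$ and maps $g_t:V(H_t)\to V(\Gamma)$, type-preserving from $G$ to $\Gamma$, such that
\[
g_t(S_t)=N(C_{\sigma(t)})\qquad\text{and}\qquad g_t(V(H_t)\setminus S_t)\subseteq C_{\sigma(t)}.
\]
For a root $t$, extend the empty map by Lemma \ref{saturated}. The image lies in one component of $\Gamma$, and we let $\sigma(t)$ be one of the corresponding roots. Now let $u$ be a child of a node $t$ that has been dealt with. Extend $g_t|_{S_u}$ to a type-preserving map $g_u$ on $V(H_u)$. Since $H_u-S_u$ is connected, its image lies in the vertex set $C$ of one component of $\Gamma-g_u(S_u)$. Fix $v\in V(H_u)\setminus S_u$. For every $s\in S_u=N(D_u)$ there is a $v$--$s$ path in $G$ meeting $S_u$ only in $s$. Since $g_u$ preserves types, there are corresponding paths in $\Gamma$, and so $N(C)=g_u(S_u)$. This set lies in $\overline{C_{\sigma(t)}}$, and it meets $C_{\sigma(t)}$ by Lemma \ref{decomposition}(3).

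We check that $C$ is repeatable. Let $F\subseteq C$ be finite. We may assume that $F$ is connected and contains $g_u(v)$. As $g_u$ preserves types, $\Gamma[F\cup N(C)]$ embeds in $G$ by a map which is inverse to $g_u$ on $N(C)\cup\{g_u(v)\}$. The image $F'$ of $F$ is connected, contains $v$ and avoids $S_u$, so $F'\subseteq D_u$. Since $D_u$ avoids $W(D_t,S_u)$, uncountably many members of $\R(D_t,S_u)$ contain a copy of $G[F'\cup S_u]$ over $S_u$. Any $n$ of these copies together induce a pattern in the type of $S_u$, and this pattern also occurs in $\Gamma$ over $N(C)$. Thus $C$ is repeatable.

Hence $\sigma(t)$ has $\kappa$ children with region $C$, and we let $\sigma(u)$ be one of them. As there are always $\kappa$ choices, we can make $\sigma$ injective. Regarding each $g_t$ as a map into the copy $H'_{\sigma(t)}$, we obtain from Lemma \ref{embedding} an induced copy of $G$ in $U$.
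\end{proof}

Theorem \ref{transfer} is a special case of the following.

\begin{corollary}\label{spectrum}
Either $\Forb_\kappa(\X)$ has a universal graph for every infinite $\kappa$, or it has one precisely for $\kappa\geq2^{\aleph_0}$.
\end{corollary}

\begin{proof}
Theorem \ref{rayless} covers all $\kappa\geq2^{\aleph_0}$. If there is a universal graph for some infinite $\kappa<2^{\aleph_0}$, then there is one for every infinite $\kappa$ by Lemma \ref{counting} and Theorem \ref{upwards}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ulam}]
By \cite{huynh}, every countable graph containing all countable planar graphs as subgraphs has a $K_{\aleph_0}$ minor. Hence none of the classes in question has a weakly universal graph for $\kappa=\aleph_0$. Now apply Corollary \ref{spectrum}.
\end{proof}

The second alternative in Corollary \ref{spectrum} can also occur when the forbidden minor is planar.

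\begin{proposition}\label{k23}
$\Forb_\kappa(K_{2,3})$ has a strongly universal graph if and only if $\kappa\geq2^{\aleph_0}$.
\end{proposition}

\begin{proof}
One direction follows from Theorem \ref{main}. Conversely, let $U$ be strongly universal. It is well known that a finite 2-connected graph with no $K_{2,3}$ minor is outerplanar or $K_4$. In both cases each edge lies in at most two induced cycles. The same is then true in $U$, since three cycles through one edge span a finite 2-connected subgraph.

For a sequence of integers $0=a_0<a_1<\dots$, take a ray $v_0v_1\dots$ and a vertex $c$ adjacent to all $v_{a_n}$. The finite subgraphs of this graph are outerplanar, so it has an induced copy in $U$. Let $C_n$ be the induced cycle $cv_{a_n}\dots v_{a_{n+1}}c$ in this copy. Then $C_{n+1}$ is the only induced cycle of $U$ other than $C_n$ which contains the edge $cv_{a_{n+1}}$. By induction, the finite tuple $(c,v_0,\dots,v_{a_1})$ of vertices of $U$ determines the whole sequence $(a_n)$. There are $2^{\aleph_0}$ such sequences, so $|U|\geq2^{\aleph_0}$.
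\end{proof}

\begin{remark}
As noted in \cite{krill}, a structure theorem of Halin and Wagner gives a weakly universal graph in $\Forb_{\aleph_0}(K_{2,3})$. By Corollary \ref{spectrum} there is one for every infinite $\kappa$. So weak and strong universality differ for $K_{2,3}$ at every infinite cardinal below the continuum, and the bound on $\kappa$ in Theorem \ref{main} is sharp even for the equivalence of its first two statements.
\end{remark}

\begin{remark}
We leave open whether the hypothesis $\kappa=\kappa^{\aleph_0}$ in Theorem \ref{complexity} can be weakened to $\kappa\geq2^{\aleph_0}$, and whether Theorem \ref{transfer} extends to infinite rayless graphs $X$. Our proof of the latter theorem relies on compactness, which fails for infinite $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aurichipinto} L.~F. Aurichi and G.~E. Pinto, \emph{Universal families of rayless graphs}, arXiv:2512.15612.

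\bibitem{css} G. Cherlin, S. Shelah, and N. Shi, \emph{Universal graphs with forbidden subgraphs and algebraic closure}, Adv. in Appl. Math. \textbf{22} (1999), 454--491.

\bibitem{diestelbook} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{dhv} R. Diestel, R. Halin, and W. Vogler, \emph{Some remarks on universal graphs}, Combinatorica \textbf{5} (1985), 283--293.

\bibitem{friedmanthompson} S.-D. Friedman and K. Thompson, \emph{Negative universality results for graphs}, Fund. Math. \textbf{210} (2010), 269--283.

\bibitem{halin} R. Halin, \emph{Simplicial decompositions of infinite graphs}, Ann. Discrete Math. \textbf{3} (1978), 93--109.

\bibitem{hms} H. Herre, A.~H. Mekler, and K.~W. Smith, \emph{Superstable graphs}, Fund. Math. \textbf{118} (1983), 75--79.

\bibitem{huynh} T. Huynh, B. Mohar, R. \v{S}\'amal, C. Thomassen, and D.~R. Wood, \emph{Universality in minor-closed graph classes}, arXiv:2109.00327.

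\bibitem{kmp} P. Komj\'ath, A.~H. Mekler, and J. Pach, \emph{Some universal graphs}, Israel J. Math. \textbf{64} (1988), 158--168.

\bibitem{komjathpach} P. Komj\'ath and J. Pach, \emph{Universal elements and the complexity of certain classes of infinite graphs}, Discrete Math. \textbf{95} (1991), 255--270.

\bibitem{krill} T. Krill, \emph{Universal graphs with forbidden wheel minors}, arXiv:2309.12473.

\bibitem{pach} J. Pach, \emph{A problem of Ulam on planar graphs}, European J. Combin. \textbf{2} (1981), 357--361.

\bibitem{shelah} S. Shelah, \emph{Universal graphs without instances of CH: revisited}, Israel J. Math. \textbf{70} (1990), 69--81.

\end{thebibliography}

\end{document}
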